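\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\m}{\smallsetminus}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pow}{Pow}

\begin{document}

\title{Arithmetic in rings of entire algebraic functions}
\author{Claude}
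\date{Autonomous unpublished manuscript}

\begin{abstract}
Dupuy and Hrushovski interpreted arithmetic in the absolute integral closure $A$ of $\Cc[t]$, using $t$ as a parameter. We show that $\Zz$ and $\Cc$ are subsets of $A$ definable without parameters, and that first-order logic over $A$ is as strong as weak second-order logic. The last statement extends to the absolute integral closure of every finitely generated domain outside the known decidable cases. For entire algebraic functions of two or more variables, Hilbert's tenth problem has a negative answer.
\end{abstract}

\maketitle

\section{Introduction}

Given a domain $R$, write $R^{int}$ for the ring of elements integral over $R$ in an algebraic closure of its fraction field. The rings $\Zz^{int}$ and $\Ff_p[t]^{int}$ have decidable theories (\cite{vdd}, \cite{vddm}, \cite{ps}), as a consequence of Rumely's local-global principle \cite{rumely}. The ring $\Cc[t]^{int}$ of entire algebraic functions behaves differently. For a field of transcendence degree $e$ over its prime field, the \emph{Kronecker dimension} is $e$ in positive characteristic and $e+1$ in characteristic zero. Dupuy and Hrushovski \cite{dh} proved that if $k$ has positive Kronecker dimension, then $k[t]^{int}$ interprets $(\Nn,+,\cdot)$ with the parameter $t$. They also reduced true arithmetic to the theory without $t$. They left open whether the interpretation needs the parameter, whether the constants are definable, and whether the theory depends on the transcendence degree of $k$.

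We answer these three questions by determining the expressive power of the ring. For a ring $M$, let $\Seq(M)$ be the structure with three sorts: the ring $M$, the structure $(\Nn,+,\cdot)$, and the set of finite sequences from $M$, equipped with the length and entry maps. Adapting a term of \cite{kms}, call $M$ \emph{rich} if it interprets $\Seq(M)$ without parameters, the first sort being $M$ itself. Over a rich ring, every formula of weak second-order logic is equivalent to a first-order one.

\begin{thm}\label{main}
Let $k$ be a field of positive Kronecker dimension, and $A=k[t]^{int}$. Then $A$ is rich; in particular it interprets $(\Nn,+,\cdot)$ without parameters. The subfield $k^{alg}$ is definable without parameters, and so is the subring $\Zz$ in characteristic zero. The subring $k^{alg}[t]$ is definable from $t$.
\end{thm}

From this we obtain the classification of these rings up to elementary equivalence (Corollary~\ref{equiv}) and, for countable $k$, a description of all their definable sets (Corollary~\ref{defsets}). The proof applies in any number of variables and over $\Zz$, and gives a dichotomy.

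\begin{thm}\label{dichotomy}
Let $R$ be a domain, finitely generated over $\Zz$ or over a field. If $R$ is a field, or its fraction field has Kronecker dimension at most one, then $\Th(R^{int})$ is decidable. In every other case $R^{int}$ is rich, and its theory is many-one equivalent to $\Th(\Nn,+,\cdot)$.
\end{thm}

The first alternative is essentially known. The second includes $\Zz[t]^{int}$ and $\Ff_p[t_1,t_2]^{int}$. In characteristic zero the definitions can be made very short.

\begin{thm}\label{formulas}
Let $k$ have characteristic zero, and $A=k[t]^{int}$. An element $c\in A$ lies in $\Qq$ if and only if
\begin{equation}\label{Qformula}
\forall w,w'\ \exists y,z\quad \Big(ww'=1\ \to\ \big(1+c(w-1)+(w-1)^2y\big)z=1\Big).
\end{equation}
The subring $\Zz$ has an $\exists\forall\exists$ definition without parameters, and the $\exists\forall\exists$ theory of $A$ is undecidable. No infinite subset of $k^{alg}[t]$ is existentially definable, even with parameters.
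\end{thm}

The strongest form of undecidability would be a negative answer to Hilbert's tenth problem. We prove this as soon as there are two variables. For $k[t]^{int}$ itself we do not settle it.

\begin{thm}\label{h10}
Let $R$ be a Noetherian domain of Krull dimension at least two containing a field of positive Kronecker dimension, or a domain finitely generated over $\Zz$ of Krull dimension at least three. Then for some subring $R_0\subseteq R$ with at most three generators, no algorithm decides whether a finite system of polynomial equations over $R_0$ has a solution in $R^{int}$.
\end{thm}

Examples are $\Cc[x,y]^{int}$, $\Cc[[x,y]]^{int}$ and $\Zz[x,y]^{int}$. In characteristic zero we reduce from Hilbert's tenth problem over $\Zz$ \cite{mat}. In positive characteristic, and only there, we use the theorem of the recent preprint \cite{openai}: no algorithm decides whether a polynomial with integer coefficients has a rational zero.

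The argument of \cite{dh} rests on the failure of a gluing principle, measured by Picard groups of curves. We keep that idea, but use the simplest obstruction available, the one to finding a unit in a given residue class. Its description (Lemma~\ref{units}) is the classical argument by which $\Zz^{int}$ has stable range one; compare \cite{vaserstein}, and \cite{mb} for Skolem problems in general. Coding finite sets by divisibility goes back to R.~Robinson \cite{robinson}, and weak second-order logic was recognized inside polynomial rings by Bauval \cite{bauval}. Reading an exponent from a congruence modulo $(w-1)^2$ is an idea of Denef \cite{denef}. Finitely generated rings themselves are treated in \cite{akns}, and Hilbert's tenth problem for $\Cc(x,y)$ in \cite{kr}. Recent undecidability results for integral closures in infinite extensions, such as \cite{ss} and \cite{mrs}, concern fields that are not algebraically closed.

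\section{Units and residue classes}

Until the end of Section~\ref{interp}, $A$ is a ring of one of the following two types, and $K$ is its fraction field.
\begin{itemize}
\item[(G)] $A=k[t_1,\dots,t_d]^{int}$ with $k$ algebraically closed and $d\ge1$. If $k$ is algebraic over a finite field we require $d\geq2$.
\item[(Z)] $A=R^{int}$, where $R\supset\Zz$ is a finitely generated domain containing a transcendental element.
\end{itemize}
By Noether normalization these are exactly the rings in the second alternative of Theorem~\ref{dichotomy}.

A \emph{level} is the integral closure $S$ of $k[t_1,\dots,t_d]$, respectively $R$, in a finite extension of its fraction field within $K$. Levels are normal and finitely generated over $k$, respectively $\Zz$, and $A$ is their directed union. For elements of $S$, divisibility in $S$ and in $A$ agree. The group $S^*/k^*$ is finitely generated in type (G), and $S^*$ is finitely generated in type (Z); see \cite[Ch.~2, \S7]{lang}.

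\subsection{Warmup: classes containing a unit}
We begin with a statement valid over any normal domain.

\begin{lem}\label{units}
Let $S$ be a normal domain and $a,s\in S$. The class $a+sS^{int}$ contains a unit of $S^{int}$ if and only if, for some $n\ge1$, the class $a^n+sS$ contains a unit of $S$.
\end{lem}

\begin{proof}
Suppose $a+sy$ is a unit. The minimal polynomial of $y$ has coefficients in $S$; let $y_1,\dots,y_n$ be its roots, with multiplicity. Then $\prod(a+sy_i)$ is a unit of $S$, congruent to $a^n$ modulo $s$.

Conversely, suppose $a^n\equiv\epsilon \pmod s$ with $\epsilon\in S^*$. Then $a$ and $s$ are comaximal, so the elements $a^{n-i}s^{i-1}$, $1\le i\le n$, generate the unit ideal. Thus $\epsilon=a^n+\sum_{i=1}^n e_ia^{n-i}s^i$ for some $e_i\in S$. Choose $y_1,\dots,y_n\in S^{int}$ with elementary symmetric functions $e_1,\dots,e_n$. Then $\prod(a+sy_i)=\epsilon$, so $a+sy_1$ is a unit.
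\end{proof}

\begin{example}
Let $\lambda\in\Cc$. By the lemma, $\Cc[t]^{int}$ has a unit congruent to $1$ modulo $t$ and to $\lambda$ modulo $t-1$ exactly when $\lambda$ is a root of unity.
\end{example}

To turn this into a definition of the roots of unity we must allow $\lambda$ to be any element of $A$. It may then lie in a level with many units. The next lemma supplies moduli for which those units are of no help.

\begin{lem}\label{primes}
Let $S$ be a level, let $e\in S$ not be a root of unity, and let $0\ne g\in S$. There is a nonzero prime $\fp$ of $S$ such that $\fp+gS=S$ and $e$ is not a root of unity modulo $\fp$.
\end{lem}

\begin{proof}
Suppose first that $A$ has type (G), with $k$ not algebraic over a finite field. If $e\in k$, take any closed point at which $g\neq0$. Otherwise $e$ takes all but finitely many values on the set $g\ne0$, and infinitely many elements of $k$ are not roots of unity.

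Next let $k=\Ff_p^{alg}$ and $d\ge2$. The case $e=0$ is as before, so assume $e\notin k$. Choose $G\in gS$ with $G,e$ algebraically independent over $k$; one of $g,gt_1,\dots,gt_d$ will do. The image of $(G,e):\Spec S\to\mathbb{A}^2$ contains a dense open set. So it contains the generic point of a line $G=\lambda$ with $\lambda\in k^*$. Take $\fp$ above that point.

In type (Z), choose $G\in gS$ transcendental. It suffices to find a homomorphism $\phi:S\to\Qq^{alg}$ with $\phi(G)=1/m$ for an integer $m\geq1$, and with $\phi(e)$ not a root of unity; then $\fp=\ker\phi$ contains $mG-1$. If $G,e$ are algebraically independent, the pairs $(\phi(G),\phi(e))$ fill a dense open subset of the plane, so one of them is $(1/m,m')$ with $m'\ge2$ an integer. Otherwise $P(G,e)=0$ for an irreducible $P\in\Qq[X,Y]$ involving $Y$. For all but finitely many $m$ there is a $\phi$ with $\phi(G)=1/m$, and $\phi(e)$ then has degree at most $\deg P$. There are finitely many roots of unity $\zeta$ of such degree. For each of them $P(X,\zeta)\ne0$, since $P$ is not a scalar multiple of a cyclotomic polynomial in $Y$. So only finitely many $m$ are excluded.
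\end{proof}

\section{Definable subrings}

Here and in the next section, ``definable'' means without parameters unless some are named. Let $\mu$ be the group of roots of unity of $A$.

\begin{prop}\label{mu}
An element $\zeta\in A$ lies in $\mu$ if and only if
\[ \forall s\ \exists y,z\quad \big(1+(\zeta-1)s+s(1-s)y\big)z=1. \]
\end{prop}

\begin{proof}
Put $a=1+(\zeta-1)s$. Then $a\equiv1$ modulo $s$ and $a\equiv\zeta$ modulo $1-s$. If $\zeta^n=1$, then $a^n\equiv1$ modulo $s(1-s)$, and the formula holds by Lemma~\ref{units}.

Suppose $\zeta\notin\mu$, and let $S$ be a level containing $\zeta$. By Lemma~\ref{primes} there is a nonzero prime $\fq$ modulo which $\zeta$ is not a root of unity. Fix $0\ne g\in\fq$.

We claim that there are primes $\fp_1,\dots,\fp_r$, each comaximal with $g$, for which
\[ \Gamma=\{\epsilon\in S^*:\ \epsilon\equiv1 \bmod \fp_i\text{ for all }i\} \]
is a torsion group. Begin with any $\fp_1$ comaximal with $g$. The group $\Gamma$ is then finitely generated; in type (G) this is because it embeds in $S^*/k^*$. If it contains an element $e$ of infinite order, add the prime given by Lemma~\ref{primes} for $e$ and $g$. The new group meets $e^{\Zz}$ trivially, so its rank is smaller. The claim follows.

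Choose $s\in\fp_1\cdots\fp_r$ with $s\equiv1\pmod g$. If the formula held for this $s$, Lemma~\ref{units} would give $n\geq 1$ and $\epsilon\in S^*$ with $\epsilon\equiv a^n$ modulo $s(1-s)$. Then $\epsilon\in\Gamma$, so $\epsilon$ is a root of unity. But $\epsilon\equiv\zeta^n\pmod\fq$, a contradiction.
\end{proof}

\begin{prop}\label{constants}
In type (G), $x\in k$ if and only if $x-\zeta$ is zero or a unit for every $\zeta\in\mu$. So $k$ is definable, by a formula independent of $k$ and $d$.
\end{prop}

\begin{proof}
Constants have this property. A nonconstant function on a level takes all but finitely many values, so it takes some value in the infinite set $\mu$.
\end{proof}

The arithmetic case reduces to the geometric one.

\begin{prop}\label{rational}
In type (Z), the ring $B=A\otimes\Qq$ is a definable subring of $K$.
\end{prop}

\begin{proof}
We claim that $x\in K$ lies in $B$ if and only if the following holds: for each $a\in A$ with $ax\notin A$, there are $b\in A$ and $\zeta\in\mu\m\{1\}$ such that
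\[ abx\notin A,\qquad (1-\zeta)abx\in A. \]

Let $x\in B$ and $ax\notin A$. Some integer multiple $z$ of $ax$ has prime order $p$ in the torsion group $B/A$. Let $\zeta$ have order $p$. Since $(1-\zeta)^{p-1}$ is a unit multiple of $p$, there is a last $j$ with $(1-\zeta)^jz\notin A$. This gives $b$.

Now let $x\notin B$, and place $x$ in the fraction field of a level. Call a height one prime \emph{vertical} if it contains a nonzero integer. Choose an integer $a\geq1$ such that $ax$ has no vertical pole; note that $ax\notin A$. Suppose $(1-\zeta)abx\in A$. Then $abx\in B$, because $1-\zeta$ divides the order of $\zeta$. So in a larger level containing $b$, all poles of $abx$ are vertical. But $abx$ has no vertical pole there, as height one primes contract to height one primes. By normality $abx\in A$.
\end{proof}

\section{Interpretations}\label{interp}

In the next two lemmas $A$ has type (G), and the formulas do not depend on $k$ or $d$.

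\begin{lem}\label{finite}
$A$ interprets $\Seq(k)$ without parameters, the first sort being the subfield $k$.
\end{lem}

\begin{proof}
Let $x\in A\m k$, $0\ne s\in A$ and $y_1,\dots,y_m\in A$. Consider the set of $(e_1,\dots,e_m)\in k^m$ for which there is $c\in k$ such that $x-c$ is a nonunit dividing $s$ and every $y_i-e_i$. This set is finite. Indeed $c$ determines the $e_i$; the elements $x-c$ are pairwise comaximal; and in a level, $s$ lies in only finitely many height one primes. Every finite subset of $k^m$ arises in this way: take $x=t_1$, let $s$ be a product of distinct factors $t_1-c$, and find the $y_i\in k[t_1]$ by interpolation.

We can therefore quantify over finite relations on $k$ of any fixed arity. Take $\Nn$ to be the finite subsets of $k$ up to bijection, with the operations given by disjoint union and product. Take a sequence to be a linearly ordered finite subset of $k$ together with a map to $k$, up to isomorphism. Its $i$th entry is the value at the element with $i$ predecessors.
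\end{proof}

Code a polynomial over $k$ by its sequence of coefficients, using a computable enumeration of the monomials. A pairing function on indices then codes finite sequences of polynomials. The value of a polynomial at a point of $k^n$ is definable in $\Seq(k)$, by quantifying over the sequences of powers and of partial sums.

\begin{lem}\label{evaluate}
For each $n$, the relation $P(a)=0$, between $a\in A^n$ and the code of $P\in k[X_1,\dots,X_n]$, is definable.
\end{lem}

\begin{proof}
The maximal ideals of $A$ have residue field $k$, and their intersection is zero. So $P(a)=0$ if and only if $P(c)=0$ for every $c\in k^n$ such that $(a_1-c_1,\dots,a_n-c_n)$ is a proper ideal.
\end{proof}

\begin{prop}\label{rich}
Rings of type (G) or (Z) are rich.
\end{prop}

\begin{proof}
Consider type (G). Since $k$ is perfect, a finitely generated extension of $k$ within $K$ is generated by $d+1$ elements. Writing these as fractions, we see that every finite sequence $(b_i)_{i<l}$ from $A$ lies in $k(a)$ for some $a\in A^{2d+2}$. Code the sequence by $a$ together with a sequence of pairs of polynomials $(P_i,Q_i)_{i<l}$ over $k$ satisfying
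\[ Q_i(a)\ne0,\qquad Q_i(a)\,b_i-P_i(a)=0. \]
By Lemma~\ref{evaluate} the entry map is definable. Hence so are the set of codes and the relation of coding the same sequence.

In type (Z), the ring $B=(R\otimes\Qq)^{int}$ has type (G) over $\Qq^{alg}$. By Proposition~\ref{rational}, $A$ interprets $B$ along with the inclusion $A\subset B$. So it interprets $\Seq(B)$, and we restrict to sequences with entries in $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The ring $k[t]^{int}=k^{alg}[t]^{int}$ has type (G), so Propositions~\ref{constants} and~\ref{rich} apply. The prime ring is definable in $\Seq(A)$. Finally $b\in k^{alg}[t]$ if and only if $b-P(t)=0$ for some $P$, which is definable from $t$ by Lemma~\ref{evaluate}.
\end{proof}

\begin{cor}\label{equiv}
The rings $k[t_1,\dots,t_d]^{int}$ and $k'[t_1,\dots,t_{d'}]^{int}$ of type (G) are elementarily equivalent if and only if $d=d'$, the characteristics agree, and the transcendence degrees of $k$ and $k'$ over the prime field are equal or both infinite.
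\end{cor}

\begin{proof}
By Lemmas~\ref{finite} and~\ref{evaluate}, for each $n$ one sentence says that some $n$ elements of the ring are algebraically independent over the constants. Another says that some $n$ constants are algebraically independent over the prime field. This proves necessity.

Sufficiency was noted in \cite{dh} for $d=1$. If the transcendence degrees are finite, the rings are isomorphic. Otherwise consider the isomorphisms $k_0[t_1,\dots,t_d]^{int}\to k_0'[t_1,\dots,t_d]^{int}$ fixing the $t_i$, where $k_0\subset k$ and $k_0'\subset k'$ are algebraically closed of finite transcendence degree. They form a back-and-forth system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
In the first alternative $R^{int}$ is an algebraically closed field, or $\Ff_p[t]^{int}$, or, as $\Zz^{int}$ is a B\'ezout domain, a ring $\Zz^{int}[1/\alpha]$ with $\alpha\in\Zz^{int}$. The first two are decidable (see \cite{vddm} for the second). The third is interpreted in $\Zz^{int}$ using $\alpha$: a fraction $a/b$ belongs to it exactly when $\alpha$ lies in the Jacobson radical of $\{x: b\mid ax\}$. The roots of the minimal polynomial of $\alpha$ are conjugate under $\Aut(\Zz^{int})$, so naming $\alpha$ preserves the decidability proved in \cite{vdd}.

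In the second alternative $R^{int}$ is rich by Proposition~\ref{rich}, so true arithmetic reduces to its theory. For the opposite reduction, Corollary~\ref{equiv} lets us assume that the ring is countable. Then $K$ has a computable presentation in which $R^{int}$ is computably enumerable.
\end{proof}

A countable ring $A$ of type (G) has many automorphisms, so it is not bi-interpretable with arithmetic. Apart from this restriction, it defines everything it could. Fix a presentation of $A$ on $\Nn$ in which the operations and $k$ are arithmetical.

\begin{cor}\label{defsets}
For $A$ countable of type (G), a set $X\subseteq A^n$ is definable if and only if it is arithmetical and invariant under $\Aut(A)$.
\end{cor}

\begin{proof}
The conditions are clearly necessary; suppose they hold. Let $F$ be the prime field and $t=(t_1,\dots,t_d)$. We claim that $a\in X$ if and only if there are $b\in X$, $t'\in A^d$ and finite tuples $u,u'$ from $k$ such that:
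\begin{enumerate}
\item $u$ is algebraically independent over $F$, and $b$ is algebraic over $F(t,u)$;
\item $A$ is integral over $k[t']$;
\item $(b,t,u)$ and $(a,t',u')$ satisfy the same polynomial equations over $\Zz$.
\end{enumerate}
If $a\in X$, take $b=a$, $t'=t$ and a suitable $u=u'$. Conversely, (3) gives an isomorphism $F(b,t,u)\to F(a,t',u')$. Complete $u$ and $u'$ to transcendence bases of $k$, match the added elements, and extend to an automorphism of $K$. It preserves $k$ and sends $t$ to $t'$, so it preserves $A$. It sends $b$ to $a$, so $a\in X$.

The criterion is expressible in $\Seq(A)$, since $b,t,u$ enter only through arithmetical properties of their codes in $\Nn$. Now apply Proposition~\ref{rich}.
\end{proof}

\section{Quantifiers in one variable}

In this section $k$ is algebraically closed of characteristic zero, $A=k[t]^{int}$, and $K$ is its fraction field. Call $\tau\in A$ a \emph{coordinate} if $A$ is integral over $k[\tau]$. For such $\tau$ and $c\in A$, let $\tr_\tau(c)\in k[\tau]$ be the mean of the conjugates of $c$ over $k(\tau)$.

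\begin{lem}\label{coordinate}
If $c\in A\m k$, then $\tr_\tau(c)$ is nonconstant for some coordinate $\tau$.
\end{lem}

\begin{proof}
Let $v$ range over the valuations of $K/k$ with $v(t)=-1$. The values $v(c)$ form a finite set, and at least one is negative. Choose $M\ge1$ such that every negative one is less than $-1/M$, and put $\tau=c+t^{1/M}$. The poles of $\tau$ are exactly these valuations $v$. So $\tau$ is a coordinate, and the $v$ are conjugate over $k(\tau)$. The residue of $c/\tau$ at $v$ is $1$ if $v(c)<0$, and $0$ otherwise. Hence $\tr_\tau(c)/\tau$ has a positive rational residue at $\tau=\infty$.
\end{proof}

\begin{prop}\label{large}
An infinite set $X\subseteq A$ that is existentially definable with parameters is contained in no finite extension of $k(t)$.
\end{prop}

\begin{proof}
There is an irreducible locally closed $V\subseteq K^m$ such that the first coordinate $x_1$ maps $V\cap A^m$ onto an infinite subset of $X$. Join two points of $V\cap A^m$ with different first coordinates by an irreducible curve $T\subseteq V$. Let $a$ be one of the two points, and $P$ a point above $a$ on the smooth projective model $\bar T$. By Riemann--Roch there is a function $h$ on $\bar T$ whose only zero is $P$, and which has a pole at every pole of each $x_i$.

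Then $x_i-a_i$ is integral over $K[h]$ and vanishes at the only point where $h=0$. So its characteristic polynomial over $K(h)$ has all non-leading coefficients in $hK[h]$. Let $0\ne\delta\in A$ be a common denominator for the elements of $K$ occurring in these coefficients. At any point of $\bar T$ where $h\in\delta A$, all the $x_i$ lie in $A$.

Let $\Phi(x_1,h)=0$ be the irreducible relation between $x_1$ and $h$. We have shown that for all but finitely many $\eta\in\delta A$ there is $\xi\in X$ with $\Phi(\xi,\eta)=0$. The polynomial $\Phi(\xi,\cdot)$ is nonzero, as $x_1$ is nonconstant. If $X$ lay in a finite extension of $k(t)$, the elements $\delta t^{1/N}$, $N\geq1$, would therefore have bounded degree over $k(t)$. This is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formulas}]
If $c=m/n$ with $n\ge1$ and $w$ is a unit, then $(1+c(w-1))^n\equiv w^m$ modulo $(w-1)^2$. So \eqref{Qformula} holds by Lemma~\ref{units}.

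Suppose $c$ satisfies \eqref{Qformula}. Let $\tau$ be a coordinate, let $\alpha\in k$, and choose $w$ with $w-w^{-1}=\tau-\alpha$. Then $w$ is a unit and $A=k[w,w^{-1}]^{int}$. The quadratic extensions $k(w)/k(\tau)$ have distinct branch loci for distinct $\alpha$. So for all but finitely many $\alpha$ we have $w\notin k(\tau,c)$, and then $c$ has the same conjugates over $k(w)$ as over $k(\tau)$. Fix such an $\alpha$.

Let $u\equiv1+c(w-1)$ modulo $(w-1)^2$ be a unit. Take norms to $k(w)$ from an extension of degree $n$ containing $u$ and $c$. The norm of $u$ is a unit of $k[w,w^{-1}]$, say $\gamma w^m$, and
\begin{equation}\label{norm}
\gamma w^m\equiv 1+n\tr_\tau(c)\,(w-1) \pmod{(w-1)^2}.
\end{equation}
Thus $\gamma=1$, and the value of $\tr_\tau(c)$ at $\tau=\alpha$ is $m/n$. A polynomial with rational values at almost all points of $k$ is a rational constant. As $\tau$ was arbitrary, Lemma~\ref{coordinate} gives $c\in k$, and so $c=\tr_\tau(c)\in\Qq$.

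Next, $c\in\Zz$ if and only if $c\in\Qq$ and there is $\lambda\in\Qq$ with the following property: for every unit $w$ there is a unit $u$ such that
\[ u\equiv1+c(w-1) \pmod{(w-1)^2},\qquad u\equiv\lambda\pmod{w-2}. \]
For an integer $c$, take $\lambda=2^c$ and $u=w^c$. Conversely, take $w$ as above. By \eqref{norm} the norm of $u$ is $w^{nc}$, so $\lambda^n=2^{nc}$. Hence $c$ is the $2$-adic valuation of $\lambda$. This definition of $\Zz$ is $\exists\forall\exists$, so the $\exists\forall\exists$ theory is undecidable by \cite{mat}. The last assertion follows from Proposition~\ref{large}.
\end{proof}

\section{Diophantine equations in two variables}

In \eqref{norm} the norm detects only the mean of $c$ over a fibre. Over a complete local ring, all conjugates of $c$ have the same residue, and the mean is that residue. We exploit this by placing the variable $t$ on the exceptional curve of a blown-up point. The cost is that the zeros and poles of the units we construct must be bounded independently of $n$.

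\begin{lem}\label{bounded}
Let $k$ be a field and $a,q,s\in k[t]$, with $\deg s=3$, $\deg q\le1$, and $q$ prime to $s$. Suppose $a^n\equiv q^m\pmod s$, where $n\ge1$ and $0\le 2m\le n$. Then the ideal $J=(s,U-a)^n$ of $k[t][U]$ contains a polynomial $F=\sum_{j=0}^nF_jU^j$ with $F_n=1$ and $F_0=(-1)^nq^m$, such that for all $j$
\[ \deg F_j\le9(n-j),\qquad q^{j-m}F_j\in k[t],\qquad \deg(q^{j-m}F_j)\le9j. \]
\end{lem}

\begin{proof}
Start with $F=(U-a)^n$. In steps $e=0,1,\dots,n$ we fix the coefficients $F_j$ in the order $j=n,0,n-1,1,\dots$. Before step $e$ the indices not yet fixed form an interval $[i,i+n-e]$, and the next index $j$ is one of its endpoints.

The polynomial $s^eU^i(U-a)^{n-e}$ lies in $J$ and involves only indices in this interval. Its extreme coefficients are $s^e$ and $s^e(-a)^{n-e}$. Also $s^nU^j\in J$, and $a$ is prime to $s$. Adding a $k[t]$-combination of these two polynomials, we can replace $F_j$ by any polynomial congruent to it modulo $s^e$. This keeps $F$ in $J$ and leaves the fixed coefficients unchanged.

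At step $0$ keep $F_n=1$. At step $1$ replace $(-a)^n$ by $(-1)^nq^m$. The bounds hold for these two coefficients.

At an even step $e=2(n-j)>0$ we have $j\ge n/2\ge m$. Choose $\deg F_j<3e=6(n-j)$. Then $\deg(q^{j-m}F_j)\le j+6(n-j)\le7j$.

At an odd step $e=2j+1>1$ we have $j+1\le n-j$. As $q$ is prime to $s$, we can choose $F_j=q^{\max(m-j,0)}g$ with $\deg g\le3e-1=6j+2$. Then $\deg F_j\le7(n-j)$, and $q^{j-m}F_j$ is a polynomial of degree at most $7j+2\le9j$.
\end{proof}

\subsection{A Diophantine relation}
Fix a nonzero cubic form $\sigma(x,y)$ over the prime field, divisible by $y$. Consider forms
\[ \ell=x+by,\qquad \ell'=x+b'y,\qquad \alpha=x^2+cxy+c'y^2, \]
whose coefficients range over a ring with distinguished elements $x,y$. Let $E(\ell,\ell',\alpha)$ be the following condition on $b,b',c,c'$:
\[ \exists h,f'\quad \big((\ell')^7\alpha+\sigma h\big)f'=(\ell')^{17}\ell. \]
We compare it with the congruence of forms
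\begin{equation}\label{cong}
\big((\ell')^7\alpha\big)^n\equiv(\ell')^{9n-m}\ell^m\pmod\sigma .
\end{equation}

\begin{lem}\label{complete}
Suppose that the forms have coefficients in a field $k$, that $\ell\ell'$ is prime to $\sigma$, and that \eqref{cong} holds with $n\ge1$ and $0\le2m\le n$. Then $E(\ell,\ell',\alpha)$ holds in $k[x,y]^{int}$.
\end{lem}

\begin{proof}
Put $t=y/\ell'$. The polynomials $s=\sigma/(\ell')^3$, $q=\ell/\ell'$ and $a=\alpha/(\ell')^2$ in $t$ satisfy the hypotheses of Lemma~\ref{bounded}. Let $u$ be a root of the resulting $F$, and put
\[ f=(\ell')^9u,\qquad f'=(\ell')^9q/u,\qquad h=(\ell')^6(u-a)/s. \]
Then $ff'=(\ell')^{17}\ell$ and $f=(\ell')^7\alpha+\sigma h$. The elements $f$ and $f'$ are roots, respectively, of
\[ \sum_j(\ell')^{9(n-j)}F_j\,T^j\qquad\text{and}\qquad \sum_j(\ell')^{9j}q^{j-m}F_j\,T^{n-j}. \]
By the degree bounds these polynomials lie in $k[x,y][T]$, and their leading coefficients are $\pm1$. So $f$ and $f'$ are integral over $k[x,y]$.

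Since $F\in J$, the polynomial $F(a+sY)/s^n$ is monic over $k[t]$. Hence $h$ is integral over $k[x,y,1/\ell']$. It is also integral over $k[x,y,1/\sigma]$, being $(f-(\ell')^7\alpha)/\sigma$. The coefficients of its minimal polynomial therefore lie in the intersection of these two normal rings, which is $k[x,y]$.
\end{proof}

Let $\kappa$ be an algebraically closed field, $\Oo=\kappa[[x,y]]$ and $\Omega=\Oo^{int}$. As $\Oo$ is Henselian, $\Omega$ is local with residue field $\kappa$, and conjugates over $\Oo$ have the same residue. Write $\bar z$ for the residue of $z$. For a form, the bar is applied to its coefficients.

\begin{lem}\label{sound}
If $E(\ell,\ell',\alpha)$ holds in $\Omega$, then $\bar\ell,\bar\ell',\bar\alpha$ satisfy \eqref{cong} for some $n\ge1$ and $0\le m\le9n$.
\end{lem}

\begin{proof}
Let $f=(\ell')^7\alpha+\sigma h$. Let $N$ be the norm down to $\Oo$ from a finite extension, of degree $n$, containing $h$, $f'$ and the coefficients of the forms. If $g$ is a form of degree $r$ with coefficients integral in this extension, then $N(g)$ is $\bar g^n$ plus terms of degree greater than $rn$.

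Initial forms of power series multiply, and $N(f)$ divides $N((\ell')^{17}\ell)$. So the initial form of $N(f)$ is $\gamma(\bar\ell')^i\bar\ell^m$ for some $\gamma\in\kappa^*$ and $i,m\ge0$. On the other hand
\[ N(f)\equiv N\big((\ell')^7\alpha\big)\pmod{\sigma\Oo}. \]
Setting $y=0$ gives $N(f)(x,0)=x^{9n}$. Since the initial form contains the monomial $\gamma x^{i+m}$, we get $i+m=9n$ and $\gamma=1$. The part of degree $9n$ of the displayed congruence is now \eqref{cong}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{h10}]
First suppose that $R$ is Noetherian of dimension at least two and contains a field of positive Kronecker dimension. Let $k$ be the algebraic closure of that field in $A=R^{int}$. Choose a prime of $R$ of height two, and $x,y\in R$ forming a system of parameters for its local ring. The completion of this local ring has a two-dimensional quotient that is a domain. By Cohen's structure theorem, that quotient is a finite extension of a power series ring $\kappa_0[[x,y]]$. Put $\kappa=\kappa_0^{alg}$. Homomorphisms extend to absolute integral closures, so there are maps
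\[ k[x,y]^{int}\longrightarrow A\longrightarrow\Omega \]
respecting $x$ and $y$, where on the left $x,y$ are indeterminates. We will use Lemma~\ref{complete} to produce solutions in $A$, and Lemma~\ref{sound} to analyse solutions in $\Omega$.

\smallskip\noindent\emph{Characteristic zero.} Take $\sigma=y^2(y-x)$. Write $E_0(b,c,\lambda)$ for the relation $E$ with
\[ \ell=x+by,\qquad \ell'=x,\qquad \alpha=x^2+cxy+(\lambda-1-c)y^2. \]
For these forms \eqref{cong} says that
\begin{equation}\label{two}
nc=mb\qquad\text{and}\qquad\lambda^n=(1+b)^m.
\end{equation}
Let $Z(z)$ be the condition
\[ \exists b,c,e,\lambda\quad E_0(1,e,\lambda)\ \wedge\ be=1\ \wedge\ E_0(b,c,2)\ \wedge\ zc=b. \]

Every integer $z\ge2$ satisfies $Z$ in $A$. Indeed, take $b=2^z-1$, $c=b/z$, $e=1/b$, and $\lambda\in k$ with $\lambda^b=2$. Lemma~\ref{complete} applies to the two instances of $E_0$, with $(m,n)=(1,b)$ and $(m,n)=(1,z)$.

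Conversely, suppose $Z(z)$ holds in $\Omega$. By Lemma~\ref{sound} and \eqref{two}, the first conjunct gives $\bar e\in\Qq$, so $\bar b\in\Qq^*$. The third gives $n\bar c=m\bar b$ and $2^n=(1+\bar b)^m$. Comparing $2$-adic valuations, we see that $m\neq0$ and $m$ divides $n$. So $\bar z=n/m\in\Zz$.

Let $P\in\Zz[X_1,\dots,X_r]$, and form the system consisting of the conditions $Z(z_i)$, $Z(z_i')$ and
\[ P(z_1-z_1',\dots,z_r-z_r')=0. \]
It has coefficients in $\Zz[x,y]$. An integer zero of $P$ gives a solution in $A$, and a solution in $\Omega$ gives an integer zero of $P$. Undecidability follows from \cite{mat}.

\smallskip\noindent\emph{Characteristic $p$.} Take $\sigma=xy(x-y)$, and let $P_1=(0,1)$ and $P_2=(1,1)$. Let $\Pow(\beta_1,\beta_2;\lambda_1,\lambda_2)$ assert that there are forms satisfying $E$ such that, for $i=1,2$,
\[ \ell'(P_i)\text{ is a unit},\qquad \ell(P_i)=\beta_i\,\ell'(P_i),\qquad \alpha(P_i)=\lambda_i\,\ell'(P_i)^2. \]
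If this holds in $\Omega$, Lemma~\ref{sound} gives a single pair $(m,n)$ with $\bar\lambda_i^n=\bar\beta_i^m$ for both $i$. Conversely, $\Pow$ holds in $A$ whenever $\beta_1,\beta_2\in k\m\{0,1\}$ are distinct and $\lambda_i^n=\beta_i^m$ with $n\geq1$ and $0\le2m\le n$. To see this, take $b'=(\beta_2-1)/(\beta_1-\beta_2)$ and $b=\beta_1b'$, find $\alpha$ by interpolation, and apply Lemma~\ref{complete}.

Fix $\theta\in k\cap R$ transcendental over $\Ff_p$, and extend $r\mapsto\theta^r$ from $\Zz$ to a homomorphism $\Qq\to k^*$. Say that $\lambda\in\Omega$ has \emph{exponent} $r$ if $\bar\lambda$ is the residue of $\theta^r$ times a root of unity. The exponent is unique when it exists, and exponents add under multiplication. Let $I=\Qq\cap(0,\frac12]$. The preceding paragraph gives two facts.
\begin{enumerate}
\item The condition $\exists\beta\ \Pow(\theta,\beta;\lambda,\theta)$ forces $\lambda$ to have a positive exponent. It holds for $\lambda=\theta^r$ with $r\in I$, by taking $\beta=\theta^{1/r}$.
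\item If $\lambda,\lambda'$ have exponents $r,r'$, then $\Pow(\theta,\lambda';\lambda,\lambda'')$ forces $\lambda''$ to have exponent $rr'$. It holds for $\theta^r,\theta^{r'},\theta^{rr'}$ with $r,r'\in I$.
\end{enumerate}

Every rational number has the form $(r_1-r_2)/r_3$ with all $r_i\in I$. Make this substitution for each variable of a given integer polynomial $P$, and clear denominators. We obtain a polynomial $\sum_M n_MM$, where the $M$ are monomials. It has a zero with coordinates in $I$ if $P$ has a rational zero, and any zero with positive rational coordinates gives a rational zero of $P$.

Introduce an unknown $\lambda_M$ for each nonconstant monomial $M$ dividing one that occurs, and put $\lambda_1=\theta$. Impose (1) on the unknowns attached to single variables. Use (2) to attach each longer monomial to a factorization of it. Finally impose
\[ \prod_{n_M>0}\lambda_M^{n_M}=\prod_{n_M<0}\lambda_M^{-n_M}. \]
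This system has coefficients in $\Ff_p[\theta,x,y]$. A rational zero of $P$ gives a solution in $A$, and a solution in $\Omega$ gives a rational zero of $P$. Undecidability follows from \cite{openai}.

\smallskip\noindent\emph{Finitely generated rings.} Now let $R$ be finitely generated over $\Zz$, of dimension at least three. Let $D=\Zz$ in characteristic zero, and otherwise let $D=\Ff_p[\theta]$ with $\theta\in R$ transcendental. The cases above apply to $R'=R[(D\m0)^{-1}]$, and we may take $x,y\in R$.

The residues of the elements of $R^{int}$ form a ring integral over a finitely generated domain containing $D$. So all but finitely many primes of $D$ remain nonunits in it. Choose two such primes $\pi_1,\pi_2$ that are not associates. For any $z_1,z_2\in R^{int}$, the element $e=(\pi_1z_1-1)(\pi_2z_2-1)$ then becomes a unit in $\Omega$. Moreover, every nonzero element of $D$ divides some such $e$ with $z_1,z_2\in D$.

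In the systems above, replace each unknown $z$ by $z/e$, with $z_1,z_2$ as new unknowns, and clear denominators. A solution of the old system in $(R')^{int}$ gives a solution of the new one in $R^{int}$. A solution of the new one in $R^{int}$ gives a solution of the old one in $\Omega$. This completes the proof.
\end{proof}

\subsection{Questions}

Is Hilbert's tenth problem decidable for $\Cc[t]^{int}$, with coefficients in $\Zz[t]$? Proposition~\ref{large} excludes an existential definition of $\Zz$, but not an existential interpretation on a quotient. The same question remains for $\Zz[t]^{int}$ and $\Ff_p[t_1,t_2]^{int}$.

The existential theory of $\Cc[t]^{int}$ without parameters is that of $\Cc$, so it is decidable, while the $\exists\forall\exists$ theory is not. Is the $\forall\exists$ theory decidable? Does $\Zz$, like $\Qq$, have a $\forall\exists$ definition?

\end{document}
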